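\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\subspace}[2]{\textsf{Subspace}(#1,#2)}

\title{Polynomial Hardness of Subspace Approximation\\ for Semidefinite Bodies and Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

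\begin{document}
\maketitle

\begin{abstract}
Fitting a hyperplane to a set in $\R^n$, with the error measured in some norm, amounts to computing the width or the diameter of a convex body. For bodies given by an oracle, the best possible approximation factor is $\Theta(\sqrt{n/\log n})$. For bodies given by an explicit conic program, the published hardness factors are all $n^{o(1)}$, even if one assumes that NP has no quasi-polynomial algorithms.

\medskip
We prove polynomial NP-hardness. For every $\eps>0$, it is NP-hard to approximate the width or the diameter of a centrally symmetric body in $\R^n$, given by a semidefinite program of size polynomial in $n$, within a factor $n^{1/4-\eps}$. The diameter of a spectrahedron is NP-hard to approximate within a fixed power of its dimension. We also construct a fixed sequence of efficiently computable monotone norms for which fitting a hyperplane to $m$ given points is NP-hard within a factor $m^{\Omega(1)}$.

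\medskip
The reductions are deterministic and start from a PCP with a constant gap. They do not need the sliding scale conjecture. We amplify the gap by expander walks, and show that the analysis of such a walk stays valid for pseudo-distributions, in a semidefinite program of polynomial size.
\end{abstract}

\noindent\textbf{Keywords:} hardness of approximation, radii of convex bodies, semidefinite programming, expander walks

\section{Introduction}

A basic way to summarize high-dimensional data is to find a subspace that passes near all of it. The difficulty of this task depends on how the individual errors are combined. Let $\N$ be a monotone norm on $\R^m$, which we call the loss.

\medskip
\noindent\underline{$\subspace{k}{\N}$}: Given $a_1,\dots,a_m\in\R^n$, find a linear subspace $U$ of dimension $k$ that minimizes
\[
\N\big(d(a_1,U),\dots,d(a_m,U)\big),
\]
where $d$ is the Euclidean distance.
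\medskip

We write $\subspace{k}{p}$ when the loss is the $\ell_p$ norm. For $p=\infty$ the problem makes sense for any compact set of points, and for a centrally symmetric convex body and $k=n-1$ the optimum is half the width. For a general loss and $k=n-1$, the optimum is $\min_{\|z\|_2=1}\N(Az)$, where $A$ has rows $a_i$. This is the reciprocal of the circumradius of $\{z:\N(Az)\le1\}$. Thus hyperplane fitting is a question about the Euclidean radii of an explicitly described convex body. The following is known about it.

\begin{enumerate}
\item \textbf{The $\ell_p$ loss with $p\ge2$.} Deshpande, Tulsiani and Vishnoi \cite{DTV} gave a constant factor approximation for every $k$ and every fixed finite $p\ge 2$. They also proved Unique Games hardness within any factor below the $p$-th norm of a standard Gaussian, which Guruswami, Raghavendra, Saket and Wu \cite{GRSW} strengthened to NP-hardness. For $p=\infty$, Varadarajan, Venkatesh, Ye and Zhang \cite{VVYZ} gave an $O(\sqrt{\log m})$ approximation, and showed $(\log m)^{\Omega(1)}$ hardness unless NP has quasi-polynomial algorithms.

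\item \textbf{The $\ell_p$ loss with $1\le p<2$.} Here the known approximation factors are polynomial. Clarkson and Woodruff \cite{CW} proved NP-hardness within inverse polynomial relative error. Recently Bhattiprolu \cite{Bha} proved that for $p=1$ the factor $2^{\log^{1-\eps}n}$ is impossible, unless NP has randomized quasi-polynomial algorithms.

\item \textbf{Polytopes.} The complexity of their radii was studied by Bodlaender, Gritzmann, Klee and van Leeuwen \cite{BGKL} and by Gritzmann and Klee \cite{GK}. Hardness within constant factors appears in \cite{BGK,Bri}. For general quadratic programming over polytopes, Bellare and Rogaway \cite{BR} proved $2^{\log^{\Omega(1)}n}$ hardness under a quasi-polynomial assumption.

\item \textbf{Bodies given by an oracle.} Brieden, Gritzmann, Kannan, Klee, Lov\'asz and Simonovits \cite{BGKKLS} approximate the width, diameter, inradius and circumradius within $O(\sqrt{n/\log n})$, and show that this is optimal even for randomized algorithms. The lower bound counts queries, so it does not apply to an algorithm that can read a description of the body.
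\end{enumerate}

This leaves open whether the polynomial loss in the oracle model is still necessary when the body is written down as a conic program. To our knowledge, no published result shows NP-hardness within a polynomial factor for such bodies.

\subsubsection*{Our work}

We show that a polynomial loss is necessary for \emph{semidefinite bodies}, which are the projections of bounded, strictly feasible semidefinite programs. This class contains polytopes and the bodies $\{z:\|Az\|_p\le1\}$ for rational $p\ge1$. Linear functions can be optimized over any of them in polynomial time.

Our main result is that, for every $\eps>0$, it is \emph{NP-hard to approximate the width or the diameter of a centrally symmetric semidefinite body in $\R^n$ within $n^{1/4-\eps}$} (Theorem~\ref{thm:main}). The same holds for the inradius and circumradius, and $\subspace{k}{\infty}$ on these bodies is NP-hard within $k^{1/4-\eps}$. Together with \cite{BGKKLS}, this places the optimal exponent between $1/4$ and $1/2$, unless $\mathrm{P}=\mathrm{NP}$.

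For the diameter, polynomial hardness persists without the projection. It is NP-hard to approximate the diameter of a spectrahedron in $\R^d$ within $d^{c}$, for an absolute constant $c>0$ (Corollary~\ref{cor:spec}). In contrast, the symmetric spectrahedra $\{z:\|\sum_i z_iA_i\|_{\mathrm{op}}\le1\}$ admit an approximation factor logarithmic in the size of the matrices \cite{Nem,So}.

The hardness also persists when the loss is fixed in advance and only the points are given. We construct a sequence of monotone norms, computable in polynomial time to any accuracy, for which $\subspace{n-1}{\N}$ on $m$ points is NP-hard within $m^{c}$ (Theorem~\ref{thm:norm}). So the constant and logarithmic guarantees of \cite{DTV,VVYZ} do not extend to all efficiently computable losses.

Our proof uses the semidefinite constraint in an essential way. It does not prove polynomial NP-hardness for polytopes or for the $\ell_1$ loss, and it does not determine the exact exponent.

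\subsubsection*{Other related problems}

\paragraph{PCPs with polynomially small error.}
A common route to polynomial hardness is to assume a PCP with constantly many queries, polynomial alphabet and inverse polynomial error. Its existence is the sliding scale conjecture \cite{BGLR}, which is open. Some problems avoid it. For Clique, expander walks suffice \cite{AFWZ}, because a clique describes one actual assignment. For lattice problems, recent algebraic encodings give polynomial hardness (see \cite{HS} and its references). A point of a convex body need not describe any assignment, and our argument differs from both approaches.

\paragraph{Rank problems.}
Moment matrices have been used to prove hardness of finding a low rank matrix in a subspace over a finite field, for instance by Guruswami, Ren and Tang \cite{GRT}. We also use moment matrices, but we need a bound on a Euclidean norm, which exact rank does not control.

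\paragraph{Expander walks and codes.}
Our first amplification step adapts the hitting property of expander walks \cite{AKS}. The second is a simplified form of Ta-Shma's construction of nearly optimal balanced codes \cite{TS}; the idea of making consecutive steps of a walk independent is his. Expansion has been combined with sum-of-squares before, for rounding in \cite{BRS} and for decoding such codes in \cite{AJQST,JQST}. We use it for gap amplification, with walks of logarithmic length and a program of polynomial size.

\section{Preliminaries and Notation}

For $z\in\R^n$, $\|z\|_2$ is the usual Euclidean norm. For a function $\phi$ on a finite set we use the uniform probability measure, and write $\bar\phi=\E_v\phi(v)$ and $\|\phi\|^2=\E_v\phi(v)^2$. The operator $J$ sends $\phi$ to the constant function $\bar\phi$. A norm is \emph{monotone} if it is a nondecreasing function of the absolute values of the coordinates. Logarithms have base $2$.

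\subsection{Semidefinite Bodies}

\begin{definition}
A \emph{semidefinite body} is a set
\[
K=\Big\{z\in\R^n:\ \exists\,y \text{ such that } A_0+\sum_i z_iA_i+\sum_j y_jB_j\succeq0\Big\}.
\]
The input consists of the rational symmetric matrices, with $A_0\succ0$, and a bound on the length of all solutions $(z,y)$. If there are no variables $y$, then $K$ is a \emph{spectrahedron}.
\end{definition}

Strict feasibility and boundedness allow the ellipsoid method to optimize linear functions over $K$ to any accuracy in polynomial time \cite{GLS}. Our hardness results therefore do not come from numerical issues in semidefinite programming. For $K=-K$, put
\[
w(K)=\min_{\|z\|_2=1}\ \max_{a\in K}|\ip az|,\qquad R(K)=\max_{a\in K}\|a\|_2 .
\]
Then $w(K)$ is the inradius, half the width, and the optimum of $\subspace{n-1}{\infty}$ on $K$. Likewise $R(K)$ is the circumradius and half the diameter.

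\subsection{Gap Instances, Expanders and Small-Bias Sets}

The \emph{factor graph} of a 3CNF formula lists the variables of each clause, without their signs. We need the PCP theorem in the following form. Its last sentence is used only to fix the norms of Theorem~\ref{thm:norm} in advance.

\begin{theorem}[\cite{AS,ALMSS,FJ}; see also \cite{ABH}]\label{thm:pcp}
There are a rational $\delta\in(0,1)$ and a polynomial time reduction from 3SAT to 3CNF formulas with the following properties. A satisfiable input gives a satisfiable formula. An unsatisfiable input gives a formula in which every assignment violates at least a $\delta$ fraction of the clauses. Moreover, the factor graph of the output depends only on the length of the input.
\end{theorem}

Let $V$ be the set of clauses and $M=|V|$. By repeating clauses cyclically and halving $\delta$, we may assume that $M$ is a power of $4$ and is larger than any given constant. Variables take values in $\{-1,1\}$.

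Taking even powers of the $8$-regular graphs of Margulis and of Gabber and Galil (see \cite[Section 8]{HLW}) gives the following.

\begin{claim}\label{clm:expander}
For every $\lambda>0$ there is a power of two $\Delta$ with the following property. Whenever $M$ is a power of $4$, one can construct in polynomial time a $\Delta$-regular multigraph on $M$ vertices, with a loop at every vertex, whose symmetric random walk matrix $H$ satisfies $\|H-J\|_{\mathrm{op}}\le\lambda$.
\end{claim}

\begin{claim}[\cite{AGHP}]\label{clm:biased}
For every $r\ge1$ and $\beta\in(0,1)$, one can construct in time $\mathrm{poly}(r/\beta)$ a multiset $\Gamma\subseteq\F_2^r$ of size at most $(2r/\beta)^2$ on which every nontrivial character has average at most $\beta$ in absolute value. Equivalently, the random walk matrix $C$ of the Cayley graph generated by $\Gamma$ satisfies $\|C-J\|_{\mathrm{op}}\le\beta$.
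\end{claim}

\section{Technical Overview}

\subsection{The Euclidean norm as a collision probability}

Suppose that a convex body is to contain a feature vector $\Phi(x)$ for every assignment $x$. We cannot describe the convex hull of these vectors efficiently, so we use a semidefinite relaxation of it. Its points are the vectors $L(\Phi)$, where $L$ is a pseudo-expectation.

The squared length of $L(\Phi)$ is the value of $\ip{\Phi(x)}{\Phi(x')}$ under $L\otimes L$, that is, under two independent copies of $L$. If the features indicate the satisfying assignments to single clauses, this is proportional to the probability that both copies satisfy a random clause in the same way. That probability is $1$ when $L$ is a satisfying assignment. For an unsatisfiable formula from Theorem~\ref{thm:pcp} it is at most $1-\delta/2$, even after conditioning on a local event (Claim~\ref{clm:base}).

\subsection{Amplifying the gap}

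Checking $\log M$ independent clauses makes the collision probability polynomially small, but needs $M^{\log M}$ features. Checking the clauses along an expander walk needs only polynomially many. The difficulty is the analysis. The usual proof fixes two assignments and studies the set of clauses on which they agree, and a pseudo-expectation provides no assignments. Conditioning step by step also fails. Given the past, there are only constantly many candidates for the next clause, and $L$ may be deterministic on all of them.

In Section~\ref{sec:walk} we run the spectral analysis on functions of $(x,x')$. The potential is the squared norm of the vector of survival probabilities. The component orthogonal to the constants shrinks by a sum-of-squares inequality. The constant component shrinks by Claim~\ref{clm:base}, since there the next clause is uniform. After each step the potential has the same form as before, so it never involves more than two walks. This is why logarithmically many steps fit in a program of polynomial size.

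\subsection{Reaching the exponent $1/4$}

The first step gives a gap $n^c$ for a small $c>0$. In Section~\ref{sec:wide} we multiply constantly many of the resulting features, chosen along a second walk. This walk reads its state one coordinate at a time, so nearby steps are exactly independent. Each step multiplies the dimension by about $\beta^{-2}$, and the bound on the normalized squared length by about $\beta$. In the limit, the normalized squared length is about $n^{-1/2}$, which gives the exponent $1/4$. Section~\ref{sec:hard} turns these estimates into convex bodies.

\section{The Semidefinite Relaxation}\label{sec:relax}

Fix a formula from Theorem~\ref{thm:pcp}. Choose a rational $\lambda>0$ with $(1+4/\delta)\lambda^2\le\delta/8$, and put the graph of Claim~\ref{clm:expander} on $V$. Set
\[
\tau=\log M,\qquad \rho=1-\delta/8,\qquad \beta=\rho^{\tau/2}.
\]
A \emph{full walk} is a walk with $\tau$ vertices, specified by its first vertex and its edges. There are $W=M\Delta^{\tau-1}$ of them. The \emph{block} of a full walk is the set of variables occurring in its clauses, and has size at most $3\tau$. The variables of any shorter walk lie in a block. Since $\beta$ is a fixed negative power of $M$, there is an absolute constant $B$ such that
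\begin{equation}\label{eq:B}
W\cdot8^\tau\le\beta^{-B}.
\end{equation}

Let $\cP_j$ be the span of the real functions of $x$ that depend only on the variables in some union of at most $j$ blocks. It has a basis of characters $\chi_S=\prod_{i\in S}x_i$, and its dimension is at most $(W8^\tau)^j$. Also $\cP_i\cdot\cP_j\subseteq\cP_{i+j}$.

Fix a constant $t\ge1$ and put $D=2t+1$. Define
\[
\cC=\{L:\cP_{2D}\to\R \text{ linear}\ :\ L(f^2)\ge0\text{ for all }f\in\cP_D\}.
\]
Thus $L\in\cC$ exactly when its moment matrix $(L(\chi_S\chi_T))$, indexed by the characters in $\cP_D$, is positive semidefinite. This matrix has polynomial size, and $\cC$ depends only on the factor graph. We record three facts.

\begin{itemize}
\item Evaluation at any assignment lies in $\cC$. So does the average $L_0$ over all assignments, whose moment matrix is the identity.
\item If $f\ge0$ depends on at most $D$ blocks, then $\sqrt f\in\cP_D$, so $L(f)\ge0$.
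\item Every character in $\cP_{2D}$ is a product of two characters in $\cP_D$. Hence $|L(\chi_S)|\le L(1)$, and $L(1)=0$ forces $L=0$.
\end{itemize}

\subsection{Two independent copies}

Let $\cQ_j=\cP_j\otimes\cP_j$, viewed as a space of functions of a pair $(x,x')$. For $L\in\cC$, let $\LL=L\otimes L$, so that $\LL[f(x)g(x')]=L(f)L(g)$. Write $f\preceq_j g$ if $g-f$ is a sum of squares of elements of $\cQ_j$.

\begin{claim}\label{clm:sos}
Let $\phi$ be a function on a finite set, with values in $\cQ_j$.
\begin{enumerate}
\item If $f\preceq_D g$, then $\LL[f]\le\LL[g]$ for every $L\in\cC$.
\item If $f\preceq_j g$ and $h\in\cQ_i$, then $h^2f\preceq_{i+j}h^2g$.
\item If $E$ is a real matrix with $\|E\|_{\mathrm{op}}\le\mu$, then $\|E\phi\|^2\preceq_j\mu^2\|\phi\|^2$. In particular, $\bar\phi^{\,2}\preceq_j\|\phi\|^2$.
\item Suppose that each $\Pi(v)$ is a $\{0,\pm1\}$-valued function of $(x,x')$ depending on a single block. Then the pointwise product satisfies $\|\Pi\phi\|^2\preceq_{j+1}\|\phi\|^2$.
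\end{enumerate}
\end{claim}

\begin{proof}
The moment matrix of $\LL$ on $\cQ_D$ is the Kronecker square of that of $L$, so it is positive semidefinite. This proves the first part, and the second is immediate. For the third, $\mu^2I-E^TE$ is positive semidefinite, so its quadratic form is a sum of squares of linear forms. Taking $E=J$ gives the special case. For the fourth, $1-\Pi(v)^2$ is $\{0,1\}$-valued, so the difference of the two sides is $\E_v\big((1-\Pi(v)^2)\phi(v)\big)^2$.
\end{proof}

\subsection{A constant gap under conditioning}

For $v\in V$, let $Z_v(x,x')$ be $1$ if $x$ and $x'$ agree on the variables of $v$ and satisfy $v$, and $0$ otherwise. Put $\bar Z=\E_vZ_v$. For a walk $w$ with at most $\tau$ vertices, let $Z_w$ be the product of the $Z_v$ along it. Note that $Z_w\in\cQ_1$.

\begin{claim}\label{clm:base}
Suppose that the formula is unsatisfiable and $L\in\cC$. If $Y$ is an average of products of at most $D-1$ functions $Z_w$, then
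\[
\LL[Y\bar Z]\le(1-\delta/2)\,\LL[Y].
\]
\end{claim}

\begin{proof}
By linearity we may assume that $Y$ is a single product. Then $Y=\sum_e\one_e(x)\one_e(x')$. Here $e$ ranges over the assignments to the variables on these walks that satisfy all their clauses, and $\one_e$ is the indicator of $e$.

Fix $e$, and put $\nu(f)=L(\one_ef)$ and $q=\nu(1)$. For a clause $v$ and an assignment $a$ to its variables, let $\one_{v,a}$ be the indicator of $a$. The function $\one_e\one_{v,a}$ is nonnegative and depends on at most $D$ blocks. So for each $v$, the numbers $\nu(\one_{v,a})$ are nonnegative and sum to $q$.

Define an assignment $\sigma$ by $\sigma_i=1$ if $\nu(x_i)\ge0$, and $\sigma_i=-1$ otherwise. If $\nu(\one_{v,a})>q/2$, then $a_i\,\nu(x_i)>0$ for every variable $i$ of $v$, so $a$ is the restriction of $\sigma$. Hence, if $\sigma$ violates $v$, every satisfying $a$ has $\nu(\one_{v,a})\le q/2$, and
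\[
\sum_{a\text{ satisfying }v}\nu(\one_{v,a})^2\le q^2/2 .
\]
For the other clauses this sum is at most $q^2$. Since $\sigma$ violates at least a $\delta$ fraction of the clauses,
\[
\E_v\sum_{a\text{ satisfying }v}L(\one_e\one_{v,a})^2\le(1-\delta/2)\,L(\one_e)^2 .
\]
Summing over $e$ gives $\LL[Y\bar Z]$ on the left and $(1-\delta/2)\LL[Y]$ on the right.
\end{proof}

\section{Gap Amplification via Expander Walks}\label{sec:walk}

Let $\kappa=\E_wZ_w\in\cQ_1$, where $w$ is a uniformly random full walk. We show that $\kappa$ behaves like a function bounded by $\beta$, as far as its first $2t$ moments are concerned.

\begin{lemma}\label{lem:walk}
Suppose that the formula is unsatisfiable, $L\in\cC$ and $L(1)=1$. Then
\[
\LL[\kappa^{2i}]\le\beta^{2i}\qquad\text{for }0\le i\le t.
\]
In particular, $\LL[\kappa]\le\beta$.
\end{lemma}

\begin{proof}
Define $\phi_1(v)=Z_v$ and $\phi_{j+1}(v)=Z_v\cdot(H\phi_j)(v)$ for $1\le j<\tau$. Then $\phi_j(v)$ is the average of $Z_w$ over the walks with $j$ vertices that start at $v$. Hence $\phi_j(v)\in\cQ_1$ for every $j\le\tau$, and $\bar\phi_\tau=\kappa$.

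Put $E=H-J$ and $\alpha=\delta/4$, so that $H\phi_j=\bar\phi_j+E\phi_j$. We use the identity
\[
(1+\alpha)a^2+(1+1/\alpha)b^2-(a+b)^2=\big(\sqrt\alpha\,a-b/\sqrt\alpha\big)^2
\]
with $a=Z_v\bar\phi_j$ and $b=Z_v\cdot(E\phi_j)(v)$. Averaging over $v$, and then using $Z_v^2=Z_v$ and parts 4 and 3 of Claim~\ref{clm:sos}, gives
\begin{equation}\label{eq:step}
\|\phi_{j+1}\|^2\ \preceq_2\ (1+\alpha)\,\bar\phi_j^{\,2}\,\bar Z+(1+1/\alpha)\lambda^2\,\|\phi_j\|^2 .
\end{equation}

Fix $0\le i\le t-1$ and let $Y=\kappa^{2i}$, the square of an element of $\cQ_i$. Since $i+2\le D$, we may multiply \eqref{eq:step} by $Y$ and apply $\LL$. The function $Y\bar\phi_j^{\,2}$ is an average of products of $2i+2\le D-1$ functions $Z_w$. So Claim~\ref{clm:base}, followed by part 3 of Claim~\ref{clm:sos}, gives
\[
\LL\big[Y\bar\phi_j^{\,2}\bar Z\big]\le(1-\delta/2)\,\LL\big[Y\bar\phi_j^{\,2}\big]\le(1-\delta/2)\,\LL\big[Y\|\phi_j\|^2\big].
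\]
We have $(1+\alpha)(1-\delta/2)\le1-\delta/4$ and $(1+1/\alpha)\lambda^2\le\delta/8$. As $\LL[Y\|\phi_j\|^2]\ge0$, it follows that
\[
\LL\big[Y\|\phi_{j+1}\|^2\big]\le\rho\,\LL\big[Y\|\phi_j\|^2\big].
\]
At the start, $\|\phi_1\|^2=\bar Z$, so Claim~\ref{clm:base} gives $\LL[Y\|\phi_1\|^2]\le\rho\,\LL[Y]$. Therefore
\[
\LL[\kappa^{2i+2}]=\LL\big[Y\bar\phi_\tau^{\,2}\big]\le\LL\big[Y\|\phi_\tau\|^2\big]\le\rho^{\tau}\,\LL[Y]=\beta^2\,\LL[\kappa^{2i}].
\]
Induction on $i$ proves the first statement. The second follows from the Cauchy--Schwarz inequality for the positive semidefinite form $(f,g)\mapsto\LL[fg]$ on $\cQ_D$.
\end{proof}

\section{Reducing the Dimension}\label{sec:wide}

Fix a constant $s\ge2$, and use the relaxation of Section~\ref{sec:relax} with $t=s^2$.

\subsection{The features}

List the $3\tau$ occurrences of variables along a full walk $w$ as $i_1,\dots,i_{3\tau}$. Let $G$ be the set of pairs $g=(w,S)$ with $S\subseteq[3\tau]$, and define
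\[
\psi_g(x)=\one[x\text{ satisfies every clause on }w]\cdot\prod_{j\in S}x_{i_j}.
\]
Each $\psi_g$ is $\{0,\pm1\}$-valued and depends on one block. Averaging over $S$ tests whether $x$ and $x'$ agree on that block, so
\begin{equation}\label{eq:kernel}
\E_{g\in G}\ \psi_g(x)\psi_g(x')=\kappa(x,x').
\end{equation}
Since $M$ and $\Delta$ are powers of two, we can identify $G$ with $\F_2^b$, where $b=O(\log M)$. By \eqref{eq:B}, $|G|\le\beta^{-B}$.

Apply Claim~\ref{clm:biased} to the group $G^s=\F_2^{bs}$ with bias $\beta$, obtaining $\Gamma$ and the walk matrix $C$. For $u\in G^s$ and an integer $j$, let $u[j]\in G$ be the coordinate of $u$ with index $j \bmod s$. For every walk $\omega=(u_1,\dots,u_t)$ in the Cayley graph, define
\[
\Phi_\omega(x)=\prod_{j=1}^t\psi_{u_j[j]}(x)\ \in\ \cP_t .
\]
The number of these features is $n=|G|^s|\Gamma|^{t-1}$. It is at least $M$ and at most $\beta^{-Bs}(2bs/\beta)^{2t}$. Since $(2bs)^{2t}$ is polylogarithmic in $M$, for large $M$ we have
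\begin{equation}\label{eq:n}
n\le\beta^{-(2s^2+Bs+1)} .
\end{equation}
We write $\Phi=(\Phi_\omega)_\omega$ and $L(\Phi)=(L(\Phi_\omega))_\omega\in\R^n$.

\subsection{Bounding the length of a feasible point}

Put $\Lambda(x,x')=\frac1n\ip{\Phi(x)}{\Phi(x')}$, so that
\begin{equation}\label{eq:length}
\|L(\Phi)\|_2^2=n\,\LL[\Lambda].
\end{equation}
Let $\Pi_j$ be the operator, on functions on $G^s$, that multiplies by $\Pi_j(u)=\psi_{u[j]}(x)\psi_{u[j]}(x')$. Then $\Lambda$ is the mean of $\Pi_tC\Pi_{t-1}\cdots C\Pi_1\one$.

Put $F=C-J$. For an interval $I=\{a,\dots,c\}\subseteq[t]$, let $\gamma_I\in\cQ_{|I|}$ be the mean of
\[
\Pi_cF\Pi_{c-1}\cdots F\Pi_a\one .
\]
Substitute $C=J+F$ in the expression for $\Lambda$. Every occurrence of $J$ splits the product into two means. Hence
\begin{equation}\label{eq:expand}
\Lambda=\sum_{\mathcal I}\ \prod_{I\in\mathcal I}\gamma_I ,
\end{equation}
where $\mathcal I$ ranges over the $2^{t-1}$ partitions of $[t]$ into intervals.

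\begin{claim}\label{clm:gamma}
Let $\ell=|I|$.
\begin{enumerate}
\item If $\ell=1$, then $\gamma_I=\kappa$.
\item If $2\le\ell\le s$, then $\gamma_I=0$.
\item For every $\ell$, we have $\gamma_I^2\preceq_\ell\beta^{2(\ell-1)}$.
\end{enumerate}
\end{claim}

\begin{proof}
The first part is \eqref{eq:kernel}.

For the second, replace each $F$ by $C-J$ and expand. Up to sign, each of the $2^{\ell-1}$ terms has the form $\E\prod_{j=a}^c\Pi_j(u_j)$. Here $u_a$ is uniform, and the increments $u_{j+1}-u_j$ are independent of $u_a$ and of each other, each drawn from $\Gamma$ or from $G^s$. Condition on the increments. Then $u_j[j]$ is a fixed translate of $u_a[j]$. The indices $a,\dots,c$ are distinct modulo $s$, so the elements $u_j[j]$ are independent and uniform in $G$. By \eqref{eq:kernel}, every term equals $\kappa^\ell$ up to its sign. The signs sum to $(1-1)^{\ell-1}=0$.

For the third, let $\xi_1=\Pi_a\one$ and $\xi_{j+1}=\Pi_{a+j}F\xi_j$. The values of $\xi_j$ lie in $\cQ_j$, and $\gamma_I=\bar\xi_\ell$. Parts 3 and 4 of Claim~\ref{clm:sos} give
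\[
\gamma_I^2\preceq_\ell\|\xi_\ell\|^2,\qquad
\|\xi_{j+1}\|^2\preceq_{j+1}\beta^2\|\xi_j\|^2,\qquad
\|\xi_1\|^2\preceq_11 .
\]
Chaining these inequalities proves the claim.
\end{proof}

\begin{lemma}\label{lem:length}
For every $\eps>0$ there is a constant $s$ such that the following holds for all large $M$. If the formula is unsatisfiable, then every $L\in\cC$ satisfies
\[
\|L(\Phi)\|_2\le n^{1/4+\eps/2}\,L(1).
\]
\end{lemma}

\begin{proof}
By scaling, we may assume that $L(1)=1$. Consider a nonzero term $T$ of \eqref{eq:expand}. By Claim~\ref{clm:gamma}, its partition consists of $i$ singletons and of $h$ intervals $I_1,\dots,I_h$, each of length greater than $s$. Thus $h\le t/s=s$ and
\[
T=\kappa^i\gamma_{I_1}\cdots\gamma_{I_h}.
\]
Apply part 3 of Claim~\ref{clm:gamma} to one factor $\gamma_{I_j}^2$ of $T^2$ at a time. The remaining factors form a square, and the lengths of all intervals sum to $t$. So part 2 of Claim~\ref{clm:sos} gives
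\[
T^2\ \preceq_t\ \beta^{2\sum_j(|I_j|-1)}\,\kappa^{2i}.
\]
Since $i+\sum_j(|I_j|-1)=t-h$, Lemma~\ref{lem:walk} yields
\[
\LL[T^2]\le\beta^{2(t-h)}\le\beta^{2(s^2-s)} .
\]
By Cauchy--Schwarz, $\LL[T]\le\beta^{s^2-s}$. Summing over the terms of \eqref{eq:expand} and using \eqref{eq:n}, we get
\[
\LL[\Lambda]\le2^{t}\beta^{s^2-s}\le2^t\,n^{-\mu},\qquad \mu=\frac{s^2-s}{2s^2+Bs+1}.
\]
The constant $B$ does not depend on $s$, so we can choose $s$ with $\mu\ge\frac12-\frac\eps2$. For large $M$ we have $2^t\le n^{\eps/2}$, and \eqref{eq:length} gives $\|L(\Phi)\|_2^2\le n^{1/2+\eps}$.
\end{proof}

\section{NP-Hardness}\label{sec:hard}

\subsection{Width and Diameter}

Fix $\eps\in(0,1/4)$ and take $s$ from Lemma~\ref{lem:length}. Let $\Sigma\subseteq\cP_{2D}$ be the cone of sums of squares of elements of $\cP_D$. The reduction outputs one of the following two centrally symmetric sets in $\R^n$:
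\begin{align*}
P&=\big\{z\in[-1,1]^n:\ 1+\ip z\Phi\in\Sigma\ \text{ and }\ 1-\ip z\Phi\in\Sigma\big\},\\
K&=\big\{L_+(\Phi)-L_-(\Phi)+e:\ L_\pm\in\cC,\ \ L_+(1)+L_-(1)\le1,\ \ \|e\|_\infty\le1/n\big\}.
\end{align*}

\begin{claim}\label{clm:bodies}
The sets $P$ and $K$ are semidefinite bodies, and their descriptions can be computed in time polynomial in $M$. Moreover, $f\in\cP_{2D}$ lies in $\Sigma$ if and only if $L(f)\ge0$ for every $L\in\cC$.
\end{claim}

\begin{proof}
Each $\Phi_\omega$ depends on $O(\log M)$ variables, so its expansion in characters can be computed in polynomial time.

For $K$, write $L_\pm=\frac14L_0+\ell_\pm$. The auxiliary variables are the values of $\ell_\pm$ on the characters in $\cP_{2D}$. The constraints say that the two moment matrices are positive semidefinite, that $L_+(1)+L_-(1)\le1$, and that $|z_\omega-L_+(\Phi_\omega)+L_-(\Phi_\omega)|\le1/n$ for every $\omega$. All of them hold strictly when $z=0$ and $\ell_\pm=0$. The variables are bounded because $|L_\pm(\chi_S)|\le1$.

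For $P$, recall that $f\in\Sigma$ exactly when $f=\sum_{S,T}X_{ST}\chi_S\chi_T$ for some $X\succeq0$ indexed by the characters in $\cP_D$. The trace of any such $X$ is the constant coefficient of $f$. Fix a rational symmetric matrix $X(z)$, linear in $z$, that represents $\ip z\Phi$. The conditions defining $P$ are $|z_\omega|\le1$ and
\[
\frac{I}{\dim\cP_D}\pm X(z)+Y_\pm\succeq0,
\]
where $Y_\pm$ range over the symmetric matrices that represent the zero function. We take the free entries of $Y_\pm$ as auxiliary variables. All constraints hold strictly when $z=0$ and $Y_\pm=0$. The two matrices have trace at most $n+1$, so the variables are bounded.

The formula for the trace also shows that $\Sigma$ is closed, since a convergent sequence in $\Sigma$ has bounded representing matrices. By definition $\cC$ is the dual cone of $\Sigma$. Hence $\Sigma$ is the dual cone of $\cC$.
\end{proof}

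\subsubsection*{Completeness}

\begin{claim}\label{clm:complete}
If the formula is satisfiable, then $w(P)\le n^{-1/2}$ and $R(K)\ge n^{1/2}$.
\end{claim}

\begin{proof}
For a satisfying assignment $x$ we have $\Phi(x)\in\{-1,1\}^n$. Taking $L_+$ to be evaluation at $x$ and $L_-=0$ shows that $\Phi(x)\in K$. Sums of squares are nonnegative at $x$, so every $z\in P$ has $|\ip z{\Phi(x)}|\le1$. Thus all of $P$ lies within distance $n^{-1/2}$ of the hyperplane orthogonal to $\Phi(x)$.
\end{proof}

\subsubsection*{Soundness}

\begin{claim}\label{clm:sound}
If the formula is unsatisfiable, then $P$ contains the ball of radius $n^{-1/4-\eps/2}$ about the origin, and $R(K)\le n^{1/4+\eps/2}+1$.
\end{claim}

\begin{proof}
The bound on $R(K)$ follows from Lemma~\ref{lem:length} and the triangle inequality. Now let $\|z\|_2\le n^{-1/4-\eps/2}$. Then $z\in[-1,1]^n$, and for every $L\in\cC$,
\[
L\big(1\pm\ip z\Phi\big)\ \ge\ L(1)-\|z\|_2\,\|L(\Phi)\|_2\ \ge\ 0 .
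\]
By Claim~\ref{clm:bodies}, both functions $1\pm\ip z\Phi$ lie in $\Sigma$, so $z\in P$.
\end{proof}

In both cases the ratio between the two bounds exceeds $n^{1/4-\eps}$ for large $n$. Since $n\ge M$, the descriptions have size polynomial in $n$. We have proved our main theorem.

\begin{theorem}\label{thm:main}
For every $\eps>0$, it is NP-hard to approximate any one of the width, inradius, diameter and circumradius of a centrally symmetric semidefinite body in $\R^n$ within a factor $n^{1/4-\eps}$. In particular, $\subspace{n-1}{\infty}$ on such bodies is NP-hard within this factor. The reduction is deterministic, and the bodies have descriptions of size $n^{O_\eps(1)}$.
\end{theorem}

\begin{remark}
The same reduction applies to subspaces of larger codimension. Let $k=n-1$, let $n'\ge n$ be polynomial in $n$, and consider $P\times[-\eta,\eta]^{n'-n}$ with $\eta=1/(nn')$. In the satisfiable case, the hyperplane of $\R^n$ from Claim~\ref{clm:complete} has error at most $2n^{-1/2}$. In the unsatisfiable case, every $k$-dimensional subspace of $\R^{n'}$ is orthogonal to some unit vector in $\R^n$, so its error is at least $n^{-1/4-\eps/2}$. Thus $\subspace{k}{\infty}$ in $\R^{n'}$ is NP-hard within $k^{1/4-\eps}$.
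\end{remark}

\begin{corollary}\label{cor:spec}
There is $c>0$ such that it is NP-hard to approximate the diameter of a spectrahedron in $\R^d$ within a factor $d^c$.
\end{corollary}

\begin{proof}
Take $\eps=1/8$, and consider all solutions $(z,y)$ of the program describing $K$. Rescale the bounded variables $y$ so that they always have length at most $1$. The result is a spectrahedron of dimension $d=n^{O(1)}$, whose diameter lies between $2R(K)$ and $2R(K)+2$. The corollary follows from Claims~\ref{clm:complete} and~\ref{clm:sound}.
\end{proof}

\subsection{A Fixed Monotone Loss}

We now use Section~\ref{sec:relax} with $t=1$. Consider the pairs $(w,a)$, where $w$ is a full walk and $a$ is an assignment to its block. Let $m$ be their number, so that $m\le\beta^{-B}$ by \eqref{eq:B}. Let $\one_{w,a}$ be the indicator of $a$. For $y\in\R^m$, define
\[
\N(y)=\min\big\{L(1):\ L\in\cC,\ \ |y_{w,a}|\le L(\one_{w,a})\text{ for all }(w,a)\big\}.
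\]
This is finite because $L_0(\one_{w,a})>0$, and it is at least $\|y\|_\infty$ because $L(\one_{w,a})\le L(1)$. It is homogeneous, subadditive and monotone, since $\cC$ is a convex cone. Writing $L=\frac12L_0+\ell$ shows, as in Claim~\ref{clm:bodies}, that its unit ball is a semidefinite body with a description of size polynomial in $m$.

The norm $\N$ depends only on the factor graph. By Theorem~\ref{thm:pcp}, it therefore depends only on the length of the 3SAT input.

The signs in the formula determine the points. Call $(w,a)$ \emph{good} if $a$ satisfies every clause on $w$. Let $n$ be the number of good pairs. The walks that stay at one vertex show that $n\ge M$. Index the coordinates of $\R^n$ by the good pairs. The point associated with $(w,a)$ is the corresponding standard basis vector if the pair is good, and the origin otherwise. Its distance from the hyperplane with unit normal $z$ is $|z_{w,a}|$ in the first case and $0$ in the second.

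\subsubsection*{Completeness}

Let $x$ be a satisfying assignment. Put $z_{w,a}=W^{-1/2}\one_{w,a}(x)$, which is a unit vector in $\R^n$. Taking $L$ to be $W^{-1/2}$ times evaluation at $x$ shows that the loss of this hyperplane is at most $W^{-1/2}$.

\subsubsection*{Soundness}

Suppose that the formula is unsatisfiable. Let $z$ be any unit vector, and let $L$ attain the minimum in the definition of its loss. By Lemma~\ref{lem:walk} and scaling,
\[
1=\|z\|_2^2\le\sum_{(w,a)\text{ good}}L(\one_{w,a})^2=W\cdot\LL[\kappa]\le W\beta\,L(1)^2 .
\]
So every hyperplane has loss at least $(W\beta)^{-1/2}$. The gap between the two cases is $\beta^{-1/2}\ge m^{1/(2B)}$, which gives the following theorem.

\begin{theorem}\label{thm:norm}
There are a constant $c>0$ and a fixed sequence of monotone norms, whose unit balls are semidefinite bodies constructible in time polynomial in their dimension, with the following property. Given $m$ points in $\R^n$, it is NP-hard to approximate $\subspace{n-1}{\N}$ within a factor $m^c$, where $\N$ is a norm on $\R^m$ from this sequence. This holds even when every point is the origin or a standard basis vector.
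\end{theorem}

\begin{thebibliography}{99}\small

\bibitem{AJQST} V.~L. Alev, F.~G. Jeronimo, D.~Quintana, S.~Srivastava and M.~Tulsiani. List decoding of direct sum codes. SODA, 2020.

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Deterministic simulation in LOGSPACE. STOC, 1987.

\bibitem{AFWZ} N.~Alon, U.~Feige, A.~Wigderson and D.~Zuckerman. Derandomized graph products. \emph{Computational Complexity} 5, 1995.

\bibitem{AGHP} N.~Alon, O.~Goldreich, J.~H{\aa}stad and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures and Algorithms} 3, 1992.

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.

\bibitem{AS} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM} 45, 1998.

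\bibitem{ABH} P.~Austrin, J.~Brown-Cohen and J.~H{\aa}stad. Optimal inapproximability with universal factor graphs. SODA, 2021.

\bibitem{BRS} B.~Barak, P.~Raghavendra and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS, 2011.

\bibitem{BGLR} M.~Bellare, S.~Goldwasser, C.~Lund and A.~Russell. Efficient probabilistically checkable proofs and applications to approximation. STOC, 1993.

\bibitem{BR} M.~Bellare and P.~Rogaway. The complexity of approximating a nonlinear program. \emph{Mathematical Programming} 69, 1995.

\bibitem{Bha} V.~Bhattiprolu. Inapproximability of $\ell_1\to\ell_2$ subspace distortion. arXiv:2611.22531, 2026.

\bibitem{BGKL} H.~L. Bodlaender, P.~Gritzmann, V.~Klee and J.~van Leeuwen. Computational complexity of norm-maximization. \emph{Combinatorica} 10, 1990.

\bibitem{Bri} A.~Brieden. Geometric optimization problems likely not contained in APX. \emph{Discrete and Computational Geometry} 28, 2002.

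\bibitem{BGKKLS} A.~Brieden, P.~Gritzmann, R.~Kannan, V.~Klee, L.~Lov\'asz and M.~Simonovits. Deterministic and randomized polynomial-time approximation of radii. \emph{Mathematika} 48, 2001.

\bibitem{BGK} A.~Brieden, P.~Gritzmann and V.~Klee. Inapproximability of some geometric and quadratic optimization problems. In \emph{Approximation and Complexity in Numerical Optimization}, Kluwer, 2000.

\bibitem{CW} K.~L. Clarkson and D.~P. Woodruff. Input sparsity and hardness for robust subspace approximation. FOCS, 2015.

\bibitem{DTV} A.~Deshpande, M.~Tulsiani and N.~K. Vishnoi. Algorithms and hardness for subspace approximation. SODA, 2011. arXiv:0912.1403.

\bibitem{FJ} U.~Feige and S.~Jozeph. Universal factor graphs. ICALP, 2012.

\bibitem{GK} P.~Gritzmann and V.~Klee. Computational complexity of inner and outer $j$-radii of polytopes in finite-dimensional normed spaces. \emph{Mathematical Programming} 59, 1993.

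\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{GRSW} V.~Guruswami, P.~Raghavendra, R.~Saket and Y.~Wu. Bypassing UGC from some optimal geometric inapproximability results. \emph{ACM Trans. Algorithms} 12, 2016.

\bibitem{GRT} V.~Guruswami, X.~Ren and S.~Tang. Strong inapproximability for a promise rank problem. arXiv:2605.11545, 2026.

\bibitem{HS} I.~M. Hair and A.~Sahai. Polynomial-factor deterministic NP-hardness for SVP in every $\ell_p$ norm with $p>2$. arXiv:2608.14529, 2026.

\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. AMS} 43, 2006.

\bibitem{JQST} F.~G. Jeronimo, D.~Quintana, S.~Srivastava and M.~Tulsiani. Unique decoding of explicit $\eps$-balanced codes near the Gilbert--Varshamov bound. FOCS, 2020.

\bibitem{Nem} A.~Nemirovski. Sums of random symmetric matrices and quadratic optimization under orthogonality constraints. \emph{Mathematical Programming} 109, 2007.

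\bibitem{So} A.~M.-C. So. Moment inequalities for sums of random matrices and their applications in optimization. \emph{Mathematical Programming} 130, 2011.

\bibitem{TS} A.~Ta-Shma. Explicit, almost optimal, epsilon-balanced codes. STOC, 2017.

\bibitem{VVYZ} K.~Varadarajan, S.~Venkatesh, Y.~Ye and J.~Zhang. Approximating the radii of point sets. \emph{SIAM J. Computing} 36, 2007.

\end{thebibliography}

\end{document}
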